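\documentclass{article}
\usepackage{amsmath,amssymb,cite,a4}
\newcommand{\rh}{\check{R}}
\newcommand{\uq}{U_q[osp(m|n)]}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\lambda}
\begin{document}

\begin{center}
{\Large\bf Doubled Perk--Schultz models: orthosymplectic solutions of the Yang--Baxter equation without the difference property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The two orthosymplectic generalisations of the Perk--Schultz model are built from the braid generator of $\uq$ in the vector representation, and depend on the rapidities only through their ratio. We show that, for all $m$ and $n$, the same generator gives a third solution of the Yang--Baxter equation, acting on two copies of the vector module. This solution is explicit, regular and $\uq$ invariant, and it keeps every parameter of the Reshetikhin twist. It depends on the product of the rapidities as well as their ratio, and for $q^4\neq1$ no gauge transformation brings it to difference form. For even $m$ it is a deformation of a generalised Perk--Schultz model of type $U_q[gl(m+n|m+n)^{(2)}]$. The construction applies to every representation of the Birman--Murakami--Wenzl algebra.
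\end{abstract}

\section{Introduction}

The Perk--Schultz model \cite{PS} is the solvable vertex model belonging to the vector representation of $U_q[sl(m|n)^{(1)}]$. Apart from $q$ and the spectral parameter, its continuous parameters come from the Reshetikhin twist \cite{Re}. Mehta, Dancer, Gould and Links \cite{MDGL} obtained two generalisations of it, associated with $U_q[osp(m|n)^{(1)}]$ and $U_q[gl(m|n)^{(2)}]$. Galleas and Martins \cite{GM} found these independently, for general gradings, as the two Baxterisations \cite{Jo,CGX} of a representation of the Birman--Murakami--Wenzl (BMW) algebra \cite{BW,Mu}. Hong and Tsymbaliuk \cite{HT} later derived the untwisted solution from the quantum superalgebra for every parity sequence; see also \cite{DM}. Further solutions come from the dilute and two-colour BMW algebras \cite{GM,GW}. All of these have the difference property: in multiplicative notation, they depend on the rapidities $z,w$ only through $z/w$.

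Here we remove that restriction. We construct an operator $\rh(z,w)$ on $V\otimes V$, where $V$ is the sum of two copies of the vector module of $\uq$. It is given by equation (\ref{R}) below and contains a new parameter $\kappa$. We prove the following.
\begin{enumerate}
\item[(i)] For all $m,n$, all parity sequences and all Reshetikhin parameters, $\rh(z,w)$ is a regular, $\uq$ invariant solution of the Yang--Baxter equation (YBE)
\begin{equation}\label{YBE}
\rh_1(z_2,z_3)\rh_2(z_1,z_3)\rh_1(z_1,z_2)=\rh_2(z_1,z_2)\rh_1(z_1,z_3)\rh_2(z_2,z_3).
\end{equation}
\item[(ii)] If $\kappa\neq0$ and $q^4\neq1$, no gauge transformation, normalisation or change of spectral variables brings it to difference form. It is therefore inequivalent to all the solutions above.
\item[(iii)] If $m$ is even then, in a suitable gauge, its limit as $\kappa\to0$ is a generalised Perk--Schultz $R$-matrix for $U_q[gl(m+n|m+n)^{(2)}]$.
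\end{enumerate}
The space $V$ has equally many even and odd states. Thus the $R$-matrices of \cite{MDGL} which occur as limits are twisted ones of superdimension zero. The others enter the construction through their braid generators.

The closest earlier work concerns the strange superalgebras. Nazarov \cite{Na} found rational queer and periplectic $R$-matrices depending on both the sum and the difference of the rapidities. The trigonometric queer solution appears in \cite{JN,CG}; see also \cite{Ma}. It is based on the Hecke algebra, and we take from it the idea of an odd operator which inverts a rapidity. When the monoid generator vanishes, (\ref{R}) has the poles and the inversion factor of that solution, and we claim nothing new in this case. What is new, to our knowledge, is that the odd operator can be combined with the BMW monoid. At $\kappa=0$ our solution has the shape of the two-colour solution of Grimm and Warnaar \cite{GW}. Other sources of non-additive parameters are the typical modules of type I superalgebras \cite{BDGZ} and rapidity-dependent twists \cite{Li}. Neither is used here. The YBE will be proved by comparing residues, a standard method for elliptic models (cf.\ \cite{JMO}).

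\section{The braid generator of $\uq$}

Let $n=2k$, $l=\lfloor m/2\rfloor$ and $d=m+n\geq2$, and assume that $\la=q-q^{-1}\neq0$. The vector module $U$ has a basis $v_1,\dots,v_d$, listed in order of decreasing weight. Put $\bar a=d+1-a$ and $p_a=(-1)^{[a]}$, where $[a]=[\bar a]$ is the parity of $v_a$. There are $m$ even and $n$ odd states, in any order compatible with $[a]=[\bar a]$. The order used in \cite{MDGL} has the odd states at the two ends.

All tensor products below are ungraded, with the signs written into the matrices. For an operator $O$ on two sites we write $O_1=O\otimes I$ and $O_2=I\otimes O$. The symbol $\chi(\cdot)$ is $1$ if its argument is true and $0$ otherwise.

Choose non-zero numbers $\alpha_a$ with
\begin{equation}\label{alpha}
\frac{\alpha_a}{\alpha_{\bar a}}=p_a\,q^{\,1-p_a-S_a},\qquad S_a=\sum_{a<c<\bar a}p_c\qquad(a<\bar a).
\end{equation}
Different choices are related by rescaling the basis. For $a\neq\bar a$ set $D_{aa}=p_aq^{p_a}$ and $D_{a\bar a}=p_aq^{-p_a}$, and in all other cases set $D_{ab}=(-1)^{[a][b]}$. The monoid and braid generators are
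\begin{align}
E(v_a\otimes v_b)&=\delta_{b\bar a}\sum_c\frac{\alpha_c}{\alpha_b}\,v_c\otimes v_{\bar c},\label{E}\\
T(v_a\otimes v_b)&=D_{ab}\,v_b\otimes v_a+\la\chi(a<b)\,v_a\otimes v_b-\la\delta_{b\bar a}\sum_{c<b}\frac{\alpha_c}{\alpha_b}\,v_c\otimes v_{\bar c}.\label{T}
\end{align}
Here $T$ is $-\sigma$ in the notation of \cite{MDGL}, and $b^{+(1)}$ in that of \cite{GM}. It is known that $T$ and $E$ commute with the action of $\uq$ on $U\otimes U$ \cite{MDGL,HT}. It is also known \cite[Section 2]{GM} that they satisfy the BMW relations
\begin{equation}\label{BMW}
\begin{gathered}
T-T^{-1}=\la(I-E),\qquad T_1T_2T_1=T_2T_1T_2,\\
E_jE_{j'}E_j=E_j,\qquad T_jT_{j'}E_j=E_{j'}T_jT_{j'}=E_{j'}E_j,\qquad\{j,j'\}=\{1,2\}.
\end{gathered}
\end{equation}
Up to a scalar factor, the two generalised Perk--Schultz $R$-matrices are, in braid form,
\begin{equation}\label{old}
T-\frac{\la\zeta}{\zeta-1}I+\frac{\la\zeta}{\zeta-\xi}E,\qquad
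\xi=\begin{cases}q^{m-n-2}&\text{for }U_q[osp(m|n)^{(1)}],\\-q^{m-n}&\text{for }U_q[gl(m|n)^{(2)}],\end{cases}
\end{equation}
with spectral parameter $\zeta$.

We need three consequences of (\ref{BMW}). Put $M=\frac12(T+T^{-1})$. The first relation shows that $E$ commutes with $M$, and that
\begin{equation}\label{M}
T^{\pm1}=M\pm\tfrac{\la}{2}(I-E),\qquad M^2=I+\tfrac{\la^2}{4}(I-E)^2.
\end{equation}
Next, $T_1T_2E_1=E_2E_1$ and $T_2T_1E_2E_1=E_1E_2E_1=E_1$, so $T_2^{\pm1}E_1=T_1^{\mp1}E_2E_1$. In the same way $E_2T_1^{\pm1}=E_2E_1T_2^{\mp1}$. Hence
\begin{equation}\label{Mcross}
M_2E_1=M_1E_2E_1,\qquad E_2M_1=E_2E_1M_2.
\end{equation}
Finally, the braid relation gives
\begin{equation}\label{slide}
O_1\,T_2^{\pm1}T_1^{\pm1}=T_2^{\pm1}T_1^{\pm1}\,O_2
\end{equation}
for $O=T$. It then holds for $O=M$ and $O=E$, which are Laurent polynomials in $T$.

\section{Determination of the $R$-matrices}\label{det}

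Let $V=U\otimes\mathbb{C}^2$, where $\mathbb{C}^2$ has the basis $e_+,e_-$. We call $\pm$ the colour, and identify $V^{\otimes N}$ with $U^{\otimes N}\otimes(\mathbb{C}^2)^{\otimes N}$. Define
\[
f(x)=\frac{x^2+1}{x^2-1},\qquad g(x)=\frac{2x}{x^2-1}.
\]
The function $f$ is even and $g$ is odd. With $i=\sqrt{-1}$, they satisfy
\begin{equation}\label{fg}
\begin{gathered}
f(1/x)=-f(x),\quad g(1/x)=-g(x),\quad f(i/x)=-f(ix),\quad g(i/x)=g(ix),\\
f(x)^2-g(x)^2=1,\qquad f(x)f(ix)=1.
\end{gathered}
\end{equation}
Throughout we write
\[
t=z/w,\qquad s=\kappa zw.
\]
In the ordered colour basis $(++,+-,-+,--)$, let
\begin{gather*}
\Pi=\begin{pmatrix}1&0&0&0\\0&0&1&0\\0&1&0&0\\0&0&0&-1\end{pmatrix},\qquad
X(z,w)=\begin{pmatrix}f(t)&0&0&-g(s)\\0&g(t)&-f(s)&0\\0&f(s)&g(t)&0\\g(s)&0&0&f(t)\end{pmatrix},\\[1ex]
Y(z,w)=\begin{pmatrix}f(it)&0&0&g(it)\\0&g(is)&-f(is)&0\\0&f(is)&-g(is)&0\\g(it)&0&0&f(it)\end{pmatrix}.
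\end{gather*}
The new $R$-matrix is
\begin{equation}\label{R}
\boxed{\;\rh(z,w)=\frac{T+T^{-1}}{2}\otimes\Pi+\frac{q-q^{-1}}{2}\Bigl(I\otimes X(z,w)-E\otimes Y(z,w)\Bigr).\;}
\end{equation}
It commutes with $\uq$ acting on the factor $U\otimes U$, because $T$ and $E$ do.

We now prove (\ref{YBE}) for any pair $T,E$ obeying (\ref{BMW}). Rescaling the rapidities reduces any $\kappa\neq0$ to $\kappa=1$, and the case $\kappa=0$ follows by continuity. So we take $\kappa=1$ during the proof.

\paragraph{Poles and symmetries.}
As a function of $z$, for generic $w$, the matrix $\rh(z,w)$ has at most simple poles, at the points where $t^4=1$ or $s^4=1$. Put
\[
\omega=e_+\otimes e_++e_-\otimes e_-,\qquad\Omega=\omega\,\omega^{\mathsf T},\qquad\cE=E\otimes\Omega.
\]
The singular parts at $z=w$ and at $iz=w$ are respectively
\begin{equation}\label{res}
\frac{\la}{2}\,\frac{I}{t-1}\qquad\text{and}\qquad-\frac{\la}{2}\,\frac{\cE}{it-1}.
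\end{equation}
In particular $2\rh(z,w)/(\la g(t))$ equals $I$ at $z=w$, so the solution is regular.

Define operators on the colour space by $Ze_\pm=\pm e_\pm$ and $Je_\pm=e_\mp$. The matrices $\Pi,X,Y$ commute with $Z\otimes Z$, and we have
\begin{align}
\rh(-z,w)\,(Z\otimes I)&=(I\otimes Z)\,\rh(z,w),\label{symZ}\\
\rh(1/z,w)\,(J\otimes I)&=(Z\otimes J)\,\rh(z,w).\label{symJ}
\end{align}
Equation (\ref{symZ}) holds because the entries containing $g$ are exactly those in which the first incoming colour differs from the second outgoing colour.

For (\ref{symJ}), right multiplication by $J\otimes I$ puts the columns in the order $3,4,1,2$. Left multiplication by $Z\otimes J$ puts the rows in the order $2,1,4,3$ and negates the last two. These operations have the same effect on $\Pi$. The substitution $z\mapsto1/z$ sends $(t,s)$ to $(1/s,1/t)$. By (\ref{fg}), for $X$ and for $Y$ both sides of (\ref{symJ}) are then equal to
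\[
\begin{pmatrix}0&g(t)&-f(s)&0\\f(t)&0&0&-g(s)\\-g(s)&0&0&-f(t)\\0&-f(s)&-g(t)&0\end{pmatrix},\qquad
\begin{pmatrix}0&g(is)&-f(is)&0\\f(it)&0&0&g(it)\\-g(it)&0&0&-f(it)\\0&-f(is)&g(is)&0\end{pmatrix}
\]
respectively.

\paragraph{The inversion relation.}
Put $\hat X=\Pi X(z,w)$ and $\hat Y=\Pi Y(z,w)$. Interchanging $z$ and $w$ inverts $t$ and fixes $s$, and (\ref{fg}) gives
\[
X(w,z)\Pi=-\hat X,\qquad Y(w,z)\Pi=-\hat Y.
\]
In terms of Pauli matrices,
\[
\begin{array}{lll}
\text{on }(++,--):&\hat X=f(t)\sigma^z-g(s)\sigma^x,&\hat Y=f(it)\sigma^z+ig(it)\sigma^y,\\[.5ex]
\text{on }(+-,-+):&\hat X=f(s)\sigma^z+g(t)\sigma^x,&\hat Y=f(is)\sigma^z-ig(is)\sigma^y.
\end{array}
\]
The last line of (\ref{fg}) shows that, on both blocks,
\[
\hat X^2=1+g(t)^2+g(s)^2,\qquad\hat Y^2=1,\qquad\hat X\hat Y+\hat Y\hat X=2.
\]
Suppressing tensor product signs, we obtain
\begin{align*}
\rh(w,z)\rh(z,w)&=\Bigl(M-\tfrac\la2(\hat X-E\hat Y)\Bigr)\Bigl(M+\tfrac\la2(\hat X-E\hat Y)\Bigr)\\
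&=M^2-\tfrac{\la^2}{4}\Bigl((I-E)^2+g(t)^2+g(s)^2\Bigr).
\end{align*}
By (\ref{M}) this is
\begin{equation}\label{inv}
\rh(w,z)\rh(z,w)=\varrho(z,w)\,I,\qquad\varrho(z,w)=1-\tfrac{\la^2}{4}\bigl(g(t)^2+g(s)^2\bigr)=\varrho(w,z).
\end{equation}

\paragraph{The crossing relations.}
Let $K$ be a colour matrix, with entry $K^{\gamma\delta}_{\alpha\beta}$ in row $\gamma\delta$ and column $\alpha\beta$. Define its rotation $K^\circ$ by $(K^\circ)^{\alpha\gamma}_{\beta\delta}=K^{\gamma\delta}_{\alpha\beta}$. Since $\Omega_2\Omega_1(e_\alpha\otimes e_\beta\otimes e_\gamma)=\delta_{\alpha\beta}\,e_\gamma\otimes\omega$, we have
\begin{equation}\label{rot}
K_2\Omega_1=K^\circ_1\Omega_2\Omega_1,\qquad\Omega_2K_1=\Omega_2\Omega_1K_2^\circ.
\end{equation}
On matrices of eight-vertex shape the rotation is
\[
\begin{pmatrix}a_1&0&0&d_1\\0&c_1&b_1&0\\0&b_2&c_2&0\\d_2&0&0&a_2\end{pmatrix}^{\!\circ}=
\begin{pmatrix}a_1&0&0&c_1\\0&d_2&b_2&0\\0&b_1&d_1&0\\c_2&0&0&a_2\end{pmatrix}.
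\]
The substitution $(z,w)\mapsto(w,iz)$ sends $(t,s)$ to $(1/(it),is)$. Comparing entries by means of (\ref{fg}) gives
\[
\Pi^\circ=\Pi,\qquad X(z,w)^\circ=-Y(w,iz),\qquad Y(z,w)^\circ=-X(w,iz).
\]
Using (\ref{Mcross}), (\ref{rot}) and $E_1=E_1E_2E_1$, we find
\[
\rh_2(z,w)\cE_1=\Bigl(M\otimes\Pi+\tfrac\la2\bigl(E\otimes X(z,w)^\circ-I\otimes Y(z,w)^\circ\bigr)\Bigr)_1\cE_2\cE_1.
\]
The bracket is $\rh(w,iz)$. The same calculation applies to $\cE_2\rh_1(z,w)$, now with $E_2=E_2E_1E_2$. Thus
\begin{equation}\label{cross}
\rh_2(z,w)\,\cE_1=\rh_1(w,iz)\,\cE_2\cE_1,\qquad\cE_2\,\rh_1(z,w)=\cE_2\cE_1\,\rh_2(w,iz).
\end{equation}

\paragraph{The Yang--Baxter equation.}
Fix generic $z_2,z_3$, and let $W(z)$ be the left side of (\ref{YBE}) minus the right side, with $z_1=z$. This rational function has at most simple poles in $\mathbb{C}$, at the sixteen distinct points where $z^{\pm4}=z_2^4$ or $z^{\pm4}=z_3^4$. Since $\rh$ commutes with $Z\otimes Z$, equations (\ref{symZ}) and (\ref{symJ}) give
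\begin{align*}
W(-z)\,(Z\otimes I\otimes I)&=(I\otimes I\otimes Z)\,W(z),\\
W(1/z)\,(J\otimes I\otimes I)&=(Z\otimes Z\otimes J)\,W(z).
\end{align*}
It is therefore enough to examine the four points $z=z_2$, $z=z_3$, $iz=z_2$ and $iz=z_3$. At each of them we use (\ref{res}), and omit the scalar factor common to the residues of the two sides.
\begin{itemize}
\item At $z=z_2$, both residues are $\rh_1(z_2,z_3)\rh_2(z_2,z_3)$.
\item At $z=z_3$, the residues are $\rh_1(z_2,z_3)\rh_1(z_3,z_2)$ and $\rh_2(z_3,z_2)\rh_2(z_2,z_3)$. They agree by (\ref{inv}).
\item At $iz=z_2$, by (\ref{cross}), the residues are
\begin{align*}
\rh_1(z_2,z_3)\rh_2(z,z_3)\cE_1&=\rh_1(z_2,z_3)\rh_1(z_3,z_2)\,\cE_2\cE_1,\\
\cE_2\rh_1(z,z_3)\rh_2(z_2,z_3)&=\cE_2\cE_1\,\rh_2(z_3,z_2)\rh_2(z_2,z_3).
\end{align*}
Both equal $\varrho(z_2,z_3)\,\cE_2\cE_1$.
\item At $iz=z_3$, the residues are $\rh_1(z_2,z_3)\cE_2\rh_1(z,z_2)$ and $\rh_2(z,z_2)\cE_1\rh_2(z_2,z_3)$. By (\ref{cross}), both equal $\rh_1(z_2,z_3)\,\cE_2\cE_1\,\rh_2(z_2,z_3)$.
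\end{itemize}
Hence $W$ has no poles in $\mathbb{C}$.

As $z\to\infty$, both $X$ and $Y$ tend to $\Pi(Z\otimes I)$. Let $\pi_\pm$ be the projector onto colour $\pm$ at the first site. By (\ref{M}),
\[
\rh(\infty,w)=T\otimes\Pi\pi_++T^{-1}\otimes\Pi\pi_-.
\]
It follows that
\[
W(\infty)=\rh_1(z_2,z_3)L-L\rh_2(z_2,z_3),\qquad L=\sum_\pm T_2^{\pm1}T_1^{\pm1}\otimes\Pi_2\Pi_1\pi_\pm.
\]
Now $\Pi$ is the graded permutation of $\mathbb{C}^{1|1}$. So every colour matrix $K$ commuting with $Z\otimes Z$ satisfies $K_1\Pi_2\Pi_1\pi_\pm=\Pi_2\Pi_1\pi_\pm K_2$. Together with (\ref{slide}), this gives $W(\infty)=0$. A rational function which has no poles and vanishes at infinity is zero, and (\ref{YBE}) is proved.

\medskip
Give $v_a\otimes e_\pm$ the parity sign $\pm p_a$. Then $\rh$ is even, so $R=P\rh$ solves the $\mathbb{Z}_2$-graded YBE, where $P$ is the graded permutation of $V\otimes V$. Only the relations (\ref{BMW}) were used in the proof, so (\ref{R}) is also a solution in the abstract BMW algebra and in each of its representations.

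\section{Absence of the difference property}\label{nondiff}

Let $T,E$ be given by (\ref{E}) and (\ref{T}), and assume $\kappa\neq0$ and $q^4\neq1$. Suppose that, on some non-empty open set,
\begin{equation}\label{equiv}
\rh(z,w)=\nu(z,w)\,\bigl(G(w)\otimes G(z)\bigr)\,S\bigl(u(z,w)\bigr)\,\bigl(G(z)\otimes G(w)\bigr)^{-1}.
\end{equation}
Here $\nu$ is a non-vanishing scalar, $G$ is an invertible matrix, $u$ is a holomorphic function, and $S$ is a matrix function of one variable. Equivalence to a solution of difference form is the special case $u=\phi(z)-\phi(w)$. We show that (\ref{equiv}) is impossible.

Let $P_0$ be the ungraded permutation of $V\otimes V$. By (\ref{equiv}), the operator $P_0\rh/\nu$ is conjugate to $P_0S(u)$. Its spectrum is therefore constant on each level set of $u$.

The subspace $(v_1\otimes v_1)\otimes(\mathbb{C}^2)^{\otimes2}$ is invariant under $P_0\rh$. On it $E=0$, and $M$ is the scalar $c=p_1(q+q^{-1})/2\neq0$. The two colour blocks of $P_0\rh$ there are
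\[
\begin{pmatrix}c+\frac\la2f(t)&-\frac\la2g(s)\\[.5ex]\frac\la2g(s)&-c+\frac\la2f(t)\end{pmatrix}
\qquad\text{and}\qquad
c+\tfrac\la2\bigl(f(s)\sigma^z+g(t)\sigma^x\bigr).
\]
Call their eigenvalues $\mu_1,\mu_2$ and $\mu_3,\mu_4$. Then
\[
\frac{\mu_1+\mu_2}{\mu_3+\mu_4}=\frac{\la f(t)}{2c},\qquad
\frac{\mu_1\mu_2}{(\mu_3+\mu_4)^2}=\frac{\la^2\bigl(f(t)^2+g(s)^2\bigr)-4c^2}{16c^2}.
\]
The left sides are unchanged by a common rescaling of the eigenvalues, so they take finitely many values on a level set of $u$. The same is then true of $t$ and $s$, and hence of $(z,w)$. But a non-empty level set of a holomorphic function of two variables is infinite. This contradiction proves (ii).

The vectors used in this argument all have the same $\uq$ weight. The conclusion is therefore unaffected by twists built from these weights, including the rapidity-dependent twists of \cite{Li}.

\section{The Reshetikhin twist and the limit $\kappa\to0$}

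Let $F(v_a\otimes v_b)=F_{ab}\,v_a\otimes v_b$, where $F_{ab}$ is an alternating bicharacter of the weights of $v_a$ and $v_b$. Then $FEF^{-1}=E$, while $FTF^{-1}$ is given by (\ref{T}) with $D_{ab}$ replaced by $D_{ab}F_{ab}^{-2}$. The arrays $D$ obtained in this way are exactly those with
\begin{equation}\label{D}
D_{aa}=p_aq^{p_a}\quad(a\neq\bar a),\qquad D_{ab}D_{a\bar b}=1,\qquad D_{ab}D_{ba}=1\quad(b\neq a,\bar a),
\end{equation}
and with $D_{ab}=1$ whenever $a=\bar a$ or $b=\bar b$. The entries with $1\leq a<b\leq l+k$ are free. This is the twist used in \cite{MDGL}.

The operators $T$ and $E$ conserve the total weight. Hence conjugation by $F_{12}F_{13}F_{23}$ carries $T_j,E_j$ to their twisted versions, and so preserves (\ref{BMW}). Sections \ref{det} and \ref{nondiff} therefore apply for every such $D$, with invariance understood for the twisted coproduct. This completes the proof of (i).

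We turn to (iii). Let $m$ be even and put $r=d/2$. Since $f(0)=-1$ and $g(0)=0$, equations (\ref{R}) and (\ref{M}) give
\begin{equation}\label{zero}
\rh\big|_{\kappa=0}=\begin{pmatrix}
T+N&0&0&\frac{i\la t}{t^2+1}E\\[.5ex]
0&\frac{\la t}{t^2-1}&T&0\\[.5ex]
0&T^{-1}&\frac{\la t}{t^2-1}&0\\[.5ex]
\frac{i\la t}{t^2+1}E&0&0&-T^{-1}+N\end{pmatrix},\qquad
N=\frac{\la}{t^2-1}I+\frac{\la}{t^2+1}E.
\end{equation}
From $T^{-1}=T-\la(I-E)$ and (\ref{D}) we also have
\begin{equation}\label{Tinv}
T^{-1}(v_a\otimes v_b)=D_{ba}^{-1}\,v_b\otimes v_a-\la\chi(a>b)\,v_a\otimes v_b+\la\delta_{b\bar a}\sum_{c>b}\frac{\alpha_c}{\alpha_b}\,v_c\otimes v_{\bar c}.
\end{equation}

Label the states of $V$ by $A=(a,\pm)$, with $v_A=v_a\otimes e_\pm$, $\bar A=(\bar a,\pm)$ and $\tilde p_A=\pm p_a$. The labels $B,C$ correspond to $b,c$ in the same way. Order the states by
\[
(r,-)\prec\dots\prec(1,-)\prec(1,+)\prec\dots\prec(d,+)\prec(d,-)\prec\dots\prec(r+1,-).
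\]
The bar reverses this order and preserves parity, so we have a parity sequence for $osp(d|d)$. For $n=0$ it is the sequence used in \cite{MDGL}. Let $h_A=-1$ on the first $r$ states, $h_A=0$ on the next $d$, and $h_A=1$ on the last $r$. We make the gauge transformation
\[
\rh\mapsto\bigl(G(w)\otimes G(z)\bigr)\,\rh\,\bigl(G(z)\otimes G(w)\bigr)^{-1},\qquad
G(z)v_{(a,\pm)}=\tau^{\pm(\bar a-a)}z^{h_{(a,\pm)}}v_{(a,\pm)},
\]
put $\kappa=\tau^{4d}$, and let $\tau\to0$.

Consider first the powers of $\tau$. They change any entry by a power of $\tau$ whose exponent is at most $4(d-1)$ in absolute value. Since $\rh-\rh|_{\kappa=0}=O(\kappa)$, only (\ref{zero}) contributes to the limit. In (\ref{zero}) the only blocks affected are the off-diagonal blocks $T$ and $T^{-1}$. A term $v_a\otimes v_b\mapsto v_c\otimes v_{a'}$ is multiplied by $\tau^{4(a'-a)}$ in the block $T$, and by $\tau^{4(a-a')}$ in the block $T^{-1}$. By (\ref{T}) and (\ref{Tinv}), these exponents are positive for every term except the first. Before the powers of $z$ and $w$ are included, the limit therefore sends $v_A\otimes v_B$ to
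\begin{equation}\label{lim}
\tilde D_{AB}\,v_B\otimes v_A+\frac{\la\,t^{e(A,B)}}{t^2-1}\,v_A\otimes v_B+\delta_{B\bar A}\sum_C\frac{\la\,(it)^{e(C,B)}}{t^2+1}\,\frac{\alpha_c}{\alpha_b}\,v_C\otimes v_{\bar C},
\end{equation}
where
\[
\begin{array}{c|cccc}
\text{colours of }A,B&++&-+&+-&--\\\hline
\rule{0pt}{2.8ex}\tilde D_{AB}&D_{ab}&D_{ab}&D_{ba}^{-1}&-D_{ba}^{-1}\\[.3ex]
e(A,B)&2\chi(a<b)&1&1&2\chi(a>b)
\end{array}
\]

The powers of $z$ and $w$ multiply the three terms of (\ref{lim}) by $1$, $t^{h_B-h_A}$ and $t^{h_B-h_C}$. From the definition of the order,
\[
e(A,B)+h_B-h_A=2\chi(A\prec B).
\]
Setting $\tilde\alpha_A=i^{h_A}\alpha_a$, we conclude that the limit is
\begin{equation}\label{final}
\tilde T+\frac{\la}{t^2-1}I+\frac{\la}{t^2+1}\tilde E,
\end{equation}
where $\tilde E,\tilde T$ are defined by (\ref{E}) and (\ref{T}) from $\prec$, $\tilde\alpha$ and $\tilde D$.

It remains to check that these data are admissible. The array $\tilde D$ satisfies (\ref{D}) with the signs $\tilde p_A$. This follows from the table, since (\ref{D}) for $D$ also implies $D_{ba}D_{\bar ba}=1$. Condition (\ref{alpha}) is unchanged for the states of colour $+$. For $A=(a,-)$ with $a\leq r$, the signs of the states between $A$ and $\bar A$ add up to $\tilde S_A=2p_a+S_a$. Hence
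\[
\frac{\tilde\alpha_A}{\tilde\alpha_{\bar A}}=-p_a\,q^{1-p_a-S_a}=\tilde p_A\,q^{1-\tilde p_A-\tilde S_A},
\]
as required. So (\ref{final}) is (\ref{old}) with $\zeta=t^{-2}$ and $\xi=-1$. This is the generalised Perk--Schultz $R$-matrix for $U_q[gl(d|d)^{(2)}]$ with Reshetikhin parameters $\tilde D$, and (iii) is proved.

The associated integrable chain is obtained in the usual way, by differentiating the regular normalisation of $\rh(z,w)$ at $z=w$. Its two-site Hamiltonian is proportional to
\[
H=M\otimes\Pi+\frac\la2\begin{pmatrix}
0&0&0&iE-g(s)\\
0&-g(is)E&f(is)E-f(s)&0\\
0&f(s)-f(is)E&g(is)E&0\\
iE+g(s)&0&0&0\end{pmatrix},\qquad s=\kappa w^2.
\]
This density is $\uq$ invariant. The corner entries create and destroy pairs of states of colour $-$, with a strength depending on the free coupling $s$.

For each $m$ and $n$ we have thus obtained a solvable model with $2(m+n)$ states on an edge. Like the models of \cite{MDGL}, it depends on $q$, on a spectral parameter $t$, on the grading, and on $(l+k)(l+k-1)/2$ twist parameters. It also depends on the further continuous variable $s$, which for $q^4\neq1$ cannot be removed by a change of gauge.

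\end{document}
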